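\documentclass[12pt,a4paper,leqno]{amsbook}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\counterwithout{section}{chapter}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{equation}\noindent{\bf\theequation. #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\title{MODULI OF CONTINUITY OF QUASIREGULAR MAPPINGS IN ARBITRARY DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Summary}

We extend to $\Rn$ the theorems of Tamrazov and of Gehring, Hayman and Hinkkanen, by which an analytic function inherits its modulus of continuity from its boundary values. The domain is only assumed to be bounded.

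In Chapter 1 we find the best modulus of continuity of a quasiregular mapping with a given boundary modulus, up to a factor depending only on $n$.

In Chapter 2 we prove that harmonic quasiregular mappings preserve every modulus of continuity. This answers a question of Koskela, which Arsenovi\'c, Manojlovi\'c and Vuorinen left open for general domains. The theorem holds for all harmonic mappings for which the ratio of the two largest singular values of the derivative is at most a constant $H$, in particular for gradients of harmonic functions. In the Lipschitz case we obtain the sharp bound: on passing from the boundary to the closure, the Lipschitz constant grows at most by the factor $H$.

\chapter{Quasiregular Mappings}

\section{Introduction}

An analytic function which is continuous in the closure of a bounded plane domain is as regular there as it is on the boundary. Results of this kind, known as contour--solid theorems, are due to Tamrazov \cite{Ta}, Rubel, Shields and Taylor \cite{RST}, Gehring, Hayman and Hinkkanen \cite{GHH}, and Hinkkanen \cite{Hi}. In their final form they need no hypothesis on the boundary, and they include the Lipschitz case. For harmonic functions both features are lost.

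Two counterparts in space have been studied. Martio and N\"akki \cite{MN} showed that a quasiconformal mapping of a bounded domain, H\"older continuous with exponent $\beta$ on the boundary, is H\"older continuous in the closure with exponent $\min\{\beta,K_I^{1/(1-n)}\}$. Arsenovi\'c, Manojlovi\'c and N\"akki \cite{AMN} treated more general moduli under a growth condition. Both results concern homeomorphisms.

For harmonic quasiregular mappings one expects no loss in the exponent. This was proved for the disk by Koji\'c and Pavlovi\'c \cite{KP}, and for Lipschitz data on the ball by Arsenovi\'c, Koji\'c and Mateljevi\'c \cite{AKM}. Manojlovi\'c \cite[Chapter 2, Section 3]{Ma} asked about other moduli and other domains. General moduli were treated for the ball in \cite{ABM} and for smooth domains in \cite{AAMS}. Koskela asked whether harmonicity removes the loss in the theorem of Martio and N\"akki. Arsenovi\'c, Manojlovi\'c and Vuorinen \cite{AMV} proved this for uniformly perfect boundaries, and posed the case of an arbitrary bounded domain as an open problem.

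We complete both lines of work, without injectivity and without conditions on the boundary. Suppose that $f$ has modulus of continuity $\omega$ on $\partial D$. If $f$ is quasiregular, then its modulus of continuity on $\ol D$ is at most
$$C(n)\sup_{s\ge t}\,(t/s)^\alpha\omega(s),\qquad \alpha=K_I(f)^{1/(1-n)},$$
and only the constant can be improved (Theorem \ref{A}). If $f$ is also harmonic, then it is at most $C\omega(t)$ (Theorem \ref{B}), and
$$\Lip(f,\ol D)\le K_O(f)^{1/(n-1)}\Lip(f,\partial D)$$
(Theorem \ref{C} and Corollary \ref{cor}).

\section{Notation and auxiliary results}

Throughout, $D\subset\Rn$, $n\ge2$, is a bounded domain, $E=\Rn\setminus D$ and $d(x)=\dist(x,E)$. Open balls are written $B(x,r)$, with $B(r)=B(0,r)$, and $\sigma$ is the area of $S^{n-1}$. The Lipschitz constant of $f$ on a set $X$ is $\Lip(f,X)$. For the modulus $M(\Gamma)$ of a path family and the dilatations $K_I$, $K_O$ see \cite{Ri}, \cite{Va}.

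A \emph{majorant} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. It satisfies $\omega(s)\le\omega(t)\max\{1,s/t\}$. Every nonzero subadditive modulus of continuity is within a factor $2$ of a majorant. We consider continuous mappings $f:\ol D\to\R^N$ with
\begin{equation}\label{bd}
|f(x)-f(y)|\le\omega(|x-y|)\qquad\text{for }x,y\in\partial D.
\end{equation}

\subsec{Extension to the whole space.}\label{ext}
By Kirszbraun's theorem for concave moduli \cite[Theorem 1.12]{BL}, $f|\partial D$ has an extension $g:\Rn\to\R^N$ with modulus of continuity at most $\omega$. We always put $f=g$ on $E$. Then $f$ is continuous in $\Rn$, $f-g$ is bounded, and \eqref{bd} holds for all $x,y\in E$.

\subsec{Known facts.}
Let $f$ be nonconstant and quasiregular in a bounded domain $G$, let $K\ge K_I(f)$ and $\alpha=K^{1/(1-n)}$.
\begin{enumerate}
\item[(a)] The mapping $f$ is open and discrete, and $M(f\Gamma)\le KM(\Gamma)$ for all path families $\Gamma$ in $G$ \cite[I.4.1, II.8.1]{Ri}.
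\item[(b)] Let $\beta:[0,1]\to\Rn$ be a path with $\beta(0)=f(x)$, $x\in G$, and $\beta(1)\notin f(G)$. Then there are $c\in(0,1]$ and a path $\gamma:[0,c)\to G$ with $\gamma(0)=x$, $f\circ\gamma=\beta|[0,c)$ and $\gamma(t)\to\partial G$ as $t\to c$ \cite[3.12]{MRV}.
\item[(c)] If $y\in B(x,r)\subset G$, then \cite[11.3]{Vu}
$$|f(y)-f(x)|\le C(n)(|x-y|/r)^\alpha\sup_{B(x,r)}|f-f(x)|.$$
\item[(d)] The paths crossing the ring $a<|x|<b$ have modulus $\sigma(\log(b/a))^{1-n}$, and so do the radial segments among them. If two disjoint sets meet every sphere $|x|=t$, $a<t<b$, then the paths joining them in the ring have modulus at least $c_n\log(b/a)$, where $c_n>0$ \cite[7.5, 7.7, 10.12]{Va}.
\end{enumerate}

\section{The modulus of continuity in the closure}

\begin{theorem}\label{A}
Let $f:\ol D\to\Rn$ be continuous, quasiregular in $D$ with $K_I(f)\le K$, and let \eqref{bd} hold. Put $\alpha=K^{1/(1-n)}$ and $\omega_\alpha(t)=\sup_{s\ge t}(t/s)^\alpha\omega(s)$. Then
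$$|f(x)-f(y)|\le C\,\omega_\alpha(|x-y|)\qquad\text{for distinct }x,y\in\ol D,$$
where $C$ depends only on $n$.
\end{theorem}

Thus $\omega$ itself is preserved whenever $\omega(t)/t^\alpha$ is nonincreasing, including the critical case $\omega(t)=t^\alpha$. One can always make $\omega_\alpha$ finite by keeping $\omega$ constant beyond the diameter of $D$.

The bound has the right order for all $\omega$, $K$ and $t$. Indeed, for $s\ge t$ the mapping $f(x)=\frac12\omega(s)s^{-\alpha}|x|^{\alpha-1}x$ of $B(s)$ has $K_I(f)=K$, satisfies \eqref{bd}, and gives $|f(te_1)-f(0)|=\frac12(t/s)^\alpha\omega(s)$.

In the following lemma the difficulty is that a lifted path may run into $\partial D$. We therefore lift across one ring at a time, and add the estimates with no loss in the exponent.

\begin{lemma}\label{growth}
Let $f:\Rn\to\Rn$ be continuous, and nonconstant and quasiregular in $D$ with $K_I(f)\le K$. If $f(0)=0$ and $|f(x)|\le\max\{1,|x|^\alpha\}$ on $E$, then $|f|\le C(n)$ on $\ol B(1)$.
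\end{lemma}

\begin{proof}
Fix $Q=Q(n)>1$ with $\sigma(\log Q)^{1-n}<c_n\log2$, and let $q=Q^{1/\alpha}$. For $j\ge0$ put
$$F_j=f(\ol B(q^j))\cup\ol B(Q^j),$$
and let $U_j$ be the unbounded component of $\Rn\setminus F_j$. Write
$$l_j=\inf_{y\in U_j}|y|,\qquad L_j=\max_{y\in F_j}|y|.$$
Then $U_{j+1}\subset U_j$ and $l_j\le L_j$. Since $D$ is bounded, $L_j=Q^j$ for large $j$.

Let $\Gamma_j$ be the family of paths $\beta:[0,1]\to\{|y|>Q^{j+1}\}$ from $f(\ol B(q^j))$ to $\ol U_{j+1}$. We claim that
\begin{equation}\label{mod}
M(\Gamma_j)\le\sigma(\log Q)^{1-n}.
\end{equation}
The open set $G_j=\{x\in B(q^{j+1}):|f(x)|>Q^{j+1}\}$ lies in $D$. Its image is an open subset of $F_{j+1}$, so it misses $\ol U_{j+1}$. By (b), an initial part of each $\beta\in\Gamma_j$ has a lift which starts in $G_j\cap\ol B(q^j)$ and tends to $\partial G_j$. At its cluster points we have $|f|>Q^{j+1}$, so they lie on the sphere $|x|=q^{j+1}$. By (a) and (d), $M(\Gamma_j)\le K\sigma(\log q)^{1-n}$, which is \eqref{mod}.

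A first consequence is
\begin{equation}\label{round}
L_j>2Q^{j+1}\quad\Longrightarrow\quad l_{j+1}\ge L_j/2.
\end{equation}
Otherwise the disjoint connected sets $f(\ol B(q^j))\ni0$ and $U_{j+1}$ would meet every sphere $|y|=t$, $L_j/2<t<L_j$. Then $M(\Gamma_j)\ge c_n\log2$, contrary to the choice of $Q$.

A second consequence is
\begin{equation}\label{add}
l_j>Q^{j+1}\ \text{ for }1\le j\le k\quad\Longrightarrow\quad L_k\ge Q^{k-1}l_1.
\end{equation}
This is clear for $k=1$, so let $1\le j<k$. Since $l_j>Q^{j+1}$, we have $\partial U_j\subset f(G_j\cap\ol B(q^j))$, and hence $\ol U_{j+1}\subset U_j$. On a ray from the origin, let $b$ be the first point of $\ol U_{j+1}$, and let $a$ be the last point before $b$ which is not in $U_j$. The segment $[a,b]$ belongs to $\Gamma_j$ and lies in $\{l_1\le|y|\le L_k\}$, and its interior lies in $R_j=U_j\setminus\ol U_{j+1}$. Thus, if $\varrho_j$ is admissible for $\Gamma_j$, then $(k-1)^{-1}\sum_{j=1}^{k-1}\varrho_j\chi_{R_j}$ is admissible for the radial segments of that ring. The sets $R_j$ are disjoint, so
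$$\sigma\Big(\log\frac{L_k}{l_1}\Big)^{1-n}\le(k-1)^{-n}\sum_{j=1}^{k-1}M(\Gamma_j)\le\sigma\big((k-1)\log Q\big)^{1-n}.$$
This proves \eqref{add}.

Suppose now that $L_0>4Q^3$. By \eqref{round}, $l_1>2Q^3$. If $l_j>Q^{j+1}$ for $1\le j\le k$, then $L_k>2Q^{k+2}$ by \eqref{add}, and so $l_{k+1}>Q^{k+2}$ by \eqref{round}. By induction $L_k>2Q^{k+2}$ for all $k$, which is false for large $k$. Hence $L_0\le4Q^3$.
\end{proof}

\subsec{Proof of Theorem \ref{A}.}
We may assume that $f$ is nonconstant and that $\omega_\alpha(|x-y|)$ is finite. After dilations, $|x-y|=1$ and $\omega_\alpha(1)=1$, so that $\omega(s)\le\max\{1,s^\alpha\}$. Let $x_0$ be a point of $E$ nearest to $x$. For $r\ge1$, Lemma \ref{growth} applies to $\xi\mapsto r^{-\alpha}(f(x_0+r\xi)-f(x_0))$ and gives
$$|f-f(x_0)|\le Cr^\alpha\qquad\text{on }\ol B(x_0,r).$$
If $d(x)\le2$, take $r=3$. If $d(x)>2$, take $r=2d(x)$ and apply (c) in $B(x,d(x))$. In both cases $|f(x)-f(y)|\le C(n)$. \hfill$\square$

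\begin{problem}
Can the constant in Theorem \ref{A} be chosen independent of $n$?
\end{problem}

\chapter{Harmonic Quasiregular Mappings}

For a linear map $A:\Rn\to\R^N$ let $\|A\|=s_1(A)\ge\dots\ge s_n(A)$ be its singular values. Recall that $|s_2(A)-s_2(A')|\le\|A-A'\|$. Let $\pi_A$ be the orthogonal projection of $\Rn$ onto a plane spanned by singular directions for $s_1$ and $s_2$, so that $|A\xi|\ge s_2(A)|\pi_A\xi|$.

Let $H\ge1$. We call a mapping $f$ of an open subset of $\Rn$ into $\R^N$ \emph{$H$-elliptic} if it is harmonic and
$$s_1(f'(x))\le H\,s_2(f'(x))\qquad\text{for all }x.$$
A harmonic quasiregular mapping is $H$-elliptic with $H=K_O(f)^{1/(n-1)}$, because $s_1^n\le K_Os_1s_2^{n-1}$. The gradient of a harmonic function is $(n-1)$-elliptic, because the Hessian has trace zero. Holomorphic mappings and conformally parametrized minimal surfaces are $1$-elliptic. More generally, a harmonic mapping is $H$-elliptic for some $H$ if its derivative lies in a linear space of matrices with no element of rank one. This covers the generalized Cauchy--Riemann systems of Stein and Weiss \cite[Chapter VI]{SW}.

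\section{Subharmonicity and harmonic approximation}

Put $\theta=1/(2H^2)$ and $p=1-\theta$. If $f$ is $H$-elliptic, then at points where $f\ne0$
\begin{equation}\label{sub}
\Delta|f|^p=p|f|^{p-2}\Big(\sum_i s_i^2-(1+\theta)\big|\nabla|f|\big|^2\Big)\ge p|f|^{p-2}(s_2^2-\theta s_1^2)\ge0,
\end{equation}
where $s_i=s_i(f')$. Subharmonicity with an exponent below $1$ goes back to Stein and Weiss, see \cite{SW}; for quasiregular mappings it is due to \cite{KP} and \cite{KM}. We use it to prove a quantitative form of Rad\'o's removability theorem. This will replace all assumptions on the boundary. The Poisson integral in a ball is denoted by $P$.

\begin{lemma}\label{rado}
Let $B$ be a ball, $0<\e\le1$, and let $f:\ol B\to\R^N$ be continuous with $|f|\le1$. If $f$ is $H$-elliptic in $\{x\in B:|f(x)|>\e\}$, then $|f-P[f]|\le11\e^\theta$ in $B$.
\end{lemma}

\begin{proof}
Fix a unit vector $e\in\R^N$ and put $\Phi_0(y)=e\cdot y+6\e^\theta|y|^{p}$. We have $\Phi_0\le7\e$ for $|y|\le\e$, and $\Phi_0\ge8\e$ for $|y|=4\e$, since $p\ge1/2$. Define
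$$\Phi(y)=\begin{cases}\max\{\Phi_0(y),7\e\},&|y|\le4\e,\\ \Phi_0(y),&|y|>4\e.\end{cases}$$
Then $\Phi=\Phi_0$ near the sphere $|y|=4\e$. So $w=\Phi\circ f$ is continuous, and by \eqref{sub} it is subharmonic where $|f|>\e$. At every other point of $B$ it has a local minimum. Hence $w$ is subharmonic in $B$. Since $0\le\Phi(y)-e\cdot y\le11\e^\theta$ for $|y|\le1$,
$$e\cdot f\le w\le P[w]\le e\cdot P[f]+11\e^\theta.$$
As $e$ is arbitrary, the lemma follows.
\end{proof}

\subsec{The defect of harmonicity.}
Let $f:\Rn\to\R^N$ be continuous, and harmonic in $D$. We regard a ball $B(x,r)$ as a point $z=(x,r)$ of the half-space $\R^{n+1}_+$, which carries the hyperbolic metric $\rho$. Define
$$m(x,r)=\sup\Big\{r^{1-n}\Big|\int f\,\Delta\psi\Big|:\ \psi\in C_c^\infty(B(x,r)),\ \|D^2\psi\|\le r^{-2}\Big\}.$$
These test functions satisfy $|\psi|\le1$ and $|\nabla\psi|\le1/r$. For every affine map $a$,
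\begin{equation}\label{maff}
m(x,r)\le C(n)\,r^{-1}\sup_{B(x,r)}|f-a|.
\end{equation}
Fix a radial function $\eta\in C_c^\infty(B(1))$ with $\eta\ge0$, $\int\eta=1$ and $\eta>0$ on $\ol B(3/4)$. Put $\eta_r(x)=r^{-n}\eta(x/r)$ and
$$G(x,r)=(f*\eta_r)'(x).$$

Given $\lambda\in(0,1/2)$, choose for each $z=(x,r)$ a maximal $(\lambda r/4)$-separated subset $Y(z)$ of $E\cap\ol B(x,r)$. The points $z'=(y,\lambda r)$, $y\in Y(z)$, are the \emph{children} of $z$, and $\sum_{z'}$ means the sum over them. They satisfy
$$\rho(z,z')\le\ell:=1+\log(1/\lambda).$$

\begin{lemma}\label{defect}
There is a constant $C_1$, depending only on $n$, such that
\begin{equation}\label{vert}
\|r\,\partial_rG(x,r)\|\le C_1m(x,r),
\end{equation}
\begin{equation}\label{child}
m(z)\le C_1\lambda^{n-1}\sum_{z'}m(z').
\end{equation}
\end{lemma}

\begin{proof}
We have $r\partial_r\eta_r(x)=r^{-n}\zeta(x/r)$, where $\zeta=-n\eta-x\cdot\nabla\eta$ is radial with integral zero. By Newton's theorem, $\zeta=\Delta\varphi$ for some $\varphi\in C_c^\infty(B(1))$. Therefore
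$$r\,\partial_rG(x,r)e_i=r^{1-n}\int f(y)\,\Delta_y\Big[(\partial_i\varphi)\Big(\frac{x-y}r\Big)\Big]dy,$$
which gives \eqref{vert}.

Next choose $\chi_y\in C_c^\infty(B(y,\lambda r))$, $y\in Y(z)$, with $\sum\chi_y=1$ near $E\cap\ol B(x,r)$ and $|D^k\chi_y|\le C(n)(\lambda r)^{-k}$ for $k\le2$. If $\psi$ is a test function for $m(z)$, then $\psi(1-\sum\chi_y)$ has compact support in $D$. So $\int f\Delta\psi=\sum_y\int f\Delta(\psi\chi_y)$. Since $\|D^2(\psi\chi_y)\|\le C(n)(\lambda r)^{-2}$, we obtain \eqref{child}.
\end{proof}

\begin{lemma}\label{path}
Let $S\subset\R^{n+1}_+$ be nonempty and $z=(x,r)\in\R^{n+1}_+$. There is $w=(y,s)\in S$ with the following property. If $R=\max\{r,s,|x-y|\}$ and $\gamma$ is the polygonal path
$$(y,s)\to(y,R)\to(x,R)\to(x,r),$$
parametrized by hyperbolic length, then $\rho(\gamma(t),S)\ge t-3$.
\end{lemma}

\begin{proof}
Choose $w$ with $\rho(z,w)\le\rho(z,S)+1$. We have
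$$e^{\rho(z,w)}\ge\cosh\rho(z,w)=\frac{|x-y|^2+r^2+s^2}{2rs}\ge\frac{R^2}{2rs}.$$
So the length $T$ of $\gamma$ satisfies $T\le1+\log(R^2/(rs))\le\rho(z,S)+3$. Now use $\rho(\gamma(t),S)\ge\rho(z,S)-(T-t)$.
\end{proof}

\section{Arbitrary moduli of continuity}

\begin{theorem}\label{B}
Let $f:\ol D\to\R^N$ be continuous, $H$-elliptic in $D$, and let \eqref{bd} hold for a majorant $\omega$. Then
$$|f(x)-f(y)|\le(CH)^{4H^2}\,\omega(|x-y|)\qquad\text{for }x,y\in\ol D,$$
where $C$ depends only on $n$. The extension in \ref{ext} satisfies the same inequality for all $x,y\in\Rn$.
\end{theorem}

For quasiconformal $f$ and $\omega(t)=t^\beta$, $0<\beta\le1$, this solves the problem of \cite{AMV}. It also answers both questions in \cite[Chapter 2, Section 3]{Ma}.

In the proof, a large linear part of $f$ forces $E$ to be thin, and thinness makes the errors at different scales summable. A mechanism of this type was used for obstacle problems by Andersson, Lindgren and Shahgholian \cite{ALS} and by Figalli and Shahgholian \cite{FS}. There the equation holds across the free boundary, with a bounded right-hand side. Here nothing is given about $\Delta f$ on $\partial D$, and the starting point is Lemma \ref{rado}.

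\subsec{Proof of Theorem \ref{B}.}
All constants depend only on $n$. By a dilation it suffices to consider points at distance $1$. The number
$$M_0=\sup_{x,y\in\Rn}\frac{|f(x)-f(y)|}{\max\{1,|x-y|\}}$$
is finite by \ref{ext}, and we may assume that $\e=\omega(1)/M_0\le1$. Divide $f$ by $M_0$. Then the supremum equals $1$, and
$$|f(x)-f(y)|\le\e\max\{1,|x-y|\}\qquad\text{for }x,y\in E.$$
Put $\delta=\e^{\theta/2}$, so that $\e=\delta^{4H^2}$. We have to show that $H\delta\ge c(n)>0$. We assume that $H\delta$ is small and derive a contradiction.

\emph{Step 1: $f$ is nearly affine in all balls of radius $r\ge1$.}
Let $T=2/\delta$, and let $h$ be the Poisson integral of $f$ in $B=B(x,Tr)$. If $B$ misses $E$, then $f=h$. If $x_0\in B\cap E$, then Lemma \ref{rado}, applied to $(f-f(x_0))/(2Tr)$, gives
$$|f-h|\le22\e^\theta Tr=44\delta r.$$
Since $|h-f(x)|\le Tr$ in $B$, the map $h$ differs on $\ol B(x,r)$ from its first Taylor polynomial by at most $Cr/T$. Thus $f$ is within $C\delta r$ of an affine map on $\ol B(x,r)$. By \eqref{maff} and the definition of $G$ we get, for $r\ge1$ and $y,y'\in\ol B(x,r)$,
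\begin{equation}\label{small}
m(x,r)\le C\delta,\qquad r\|\partial_{x_i}G(x,r)\|\le C\delta,
\end{equation}
\begin{equation}\label{aff}
|f(y)-f(y')-G(x,r)(y-y')|\le C\delta r.
\end{equation}
As $\e\le\delta$, it follows that
\begin{equation}\label{slab}
|G(x,r)(y-y')|\le C\delta r\qquad\text{for }y,y'\in E\cap\ol B(x,r).
\end{equation}

\emph{Step 2: a ball in which $s_2(G)$ is large.}
By the normalization and \eqref{aff}, there is $z_0=(x,r)$ with $r\ge1$ and $\|G(z_0)\|\ge1/2$. Let $e$ be a unit vector at which this norm is attained. If both balls $B(x\pm re/2,r/8)$ contained points $y_\pm\in E$, then $|G(z_0)(y_+-y_-)|\ge3r/8$, contrary to \eqref{slab}. So one of them lies in $D$. At its center $x'$, the gradient estimate for harmonic functions and \eqref{aff} give $\|f'(x')-G(z_0)\|\le C\delta$. By ellipticity,
\begin{equation}\label{start}
s_2(G(z_0))\ge\frac{1/2-C\delta}H-C\delta\ge\frac1{4H}.
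\end{equation}

\emph{Step 3: decay of the defect.}
Put
$$S=\{(x,r):r\ge1,\ s_2(G(x,r))\le1/(8H)\}.$$
By \eqref{slab}, $(x,1)\in S$ whenever $\ol B(x,1)\subset E$. So $S\ne\emptyset$.

Let $z=(x,r)\notin S$, $r\ge1$. By \eqref{slab}, the image of $E\cap\ol B(x,r)$ under $\pi_{G(z)}$ has diameter at most $CH\delta r$. If $CH\delta\le\lambda$, then $E\cap\ol B(x,r)$ lies within $\lambda r$ of an $(n-2)$-plane, and $z$ has at most $C_2\lambda^{2-n}$ children, where $C_2=C_2(n)$. Fix $\lambda=\lambda(n)$ with $C_1C_2\lambda\le1/2$; we may assume that $CH\delta\le\lambda$. By \eqref{child}, either $m(z)=0$ or $m(z)\le m(z')/2$ for some child $z'$.

This can be repeated $k$ times if $k\ell<\min\{\rho(z,S),\log r\}$, because all points involved stay outside $S$ and have height at least $1$. By \eqref{small} we obtain, with $c=(\log2)/\ell$,
\begin{equation}\label{decay}
m(z)\le C\delta\big(e^{-c\rho(z,S)}+r^{-c}\big)\qquad\text{for all }z=(x,r),\ r\ge1.
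\end{equation}

\emph{Step 4: summation.}
Join a point $w\in S$ to $z_0$ by the path of Lemma \ref{path}. It stays at height at least $1$. Along its horizontal side $G$ changes by at most $C\delta$, by \eqref{small}. By \eqref{vert} and \eqref{decay}, the change along the vertical sides is at most
$$C\delta\Big(\int_0^\infty e^{-c(t-3)}dt+2\int_1^\infty r^{-c-1}dr\Big).$$
Hence $\|G(z_0)-G(w)\|\le C\delta$. On the other hand, this norm is at least $1/(8H)$ by \eqref{start} and the definition of $S$. For small $H\delta$ this is a contradiction. \hfill$\square$

\section{The sharp Lipschitz constant}

\begin{theorem}\label{C}
If $f:\ol D\to\R^N$ is continuous, and $H$-elliptic in $D$, then
$$\Lip(f,\ol D)\le H\,\Lip(f,\partial D).$$
The constant is best possible for every $n\ge2$ and every $H\ge1$.
\end{theorem}

\begin{corollary}\label{cor}
Let $f:\ol D\to\Rn$ be continuous, and $L$-Lipschitz on $\partial D$.
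\begin{enumerate}
\item If $f$ is harmonic and quasiregular in $D$, then $f$ is $K_O(f)^{1/(n-1)}L$-Lipschitz on $\ol D$.
\item If $f=\nabla u$ in $D$ with $u$ harmonic, then $f$ is $(n-1)L$-Lipschitz on $\ol D$.
\end{enumerate}
\end{corollary}

For analytic functions $H=1$, and we recover the Lipschitz case of \cite{GHH}. If $\partial D$ is smooth and $f\in C^1(\ol D)$, the bound $\|f'\|\le HL$ follows from the maximum principle, since $s_2(f')\le L$ on $\partial D$. The proof below finds a substitute for this boundary inequality when there are no tangent planes.

\subsec{An auxiliary harmonic function.}
Let $f$ be $H$-elliptic, and $L$-Lipschitz on $\partial D$, where $0<L<\infty$. Extend it as in \ref{ext}. By Theorem \ref{B} it is Lipschitz in $\Rn$, so $m$ is bounded by a constant $m_0$. At density points of $E$ where $f$ is differentiable we have $\|f'\|\le L$. Hence $f'$ belongs almost everywhere to the compact set
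$$\mathcal K=\ol{f'(D)}\cup\{X:\|X\|\le L\}.$$
It suffices to show that $\|X\|\le HL$ on $\mathcal K$. Until the end of the proof we assume the contrary.

Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm of matrices. There is a matrix $Z$ of rank one with $|Z|=1$ and $\max_{\mathcal K}\langle X,Z\rangle>HL$. Let $A$ maximize $|X+tZ|$ on $\mathcal K$, where $t$ is so large that $\langle A,Z\rangle>HL$. Then $\|A\|>HL$, so $A\in\ol{f'(D)}$ and $s_2(A)>L$. Define
$$v=2\langle A+tZ,A-f'\rangle.$$
Expanding $|f'+tZ|^2\le|A+tZ|^2$ gives
\begin{equation}\label{v}
v\ge|f'-A|^2\qquad\text{in $D$ and almost everywhere in }\Rn.
\end{equation}
The function $v$ is harmonic in $D$, and $\inf_Dv=0$.

Put $\kappa=L/s_2(A)<1$ and $\tau=(1-\kappa)/10$, and fix a unit vector $e$ in the range of $\pi_A$. We have $v>0$ in $D$. Otherwise $f'\equiv A$ in $D$, and two points of $\partial D$ on a line parallel to $e$ would violate the Lipschitz condition. We measure the size of $v$ in a ball in two ways:
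$$V(x,r)=\min\Big(\{1\}\cup\{v(y):y=x\pm re/2,\ d(y)\ge\tau r\}\Big),$$
$$W(x,r)=(v*\eta_r)(x)=2\langle A+tZ,A-G(x,r)\rangle.$$

\begin{lemma}\label{VW}
There is a constant $C$ such that $0<V\le CW$ in $\R^{n+1}_+$.
\end{lemma}

\begin{proof}
If $d(y)\ge\tau r$ for one of the points $y=x\pm re/2$, then $W(x,r)\ge c\,v(y)$, by $v\ge0$ and the mean value property in $B(y,\tau r)$.

Otherwise there are $y_\pm\in E$ within $\tau r$ of $x\pm re/2$, and
\begin{align*}
|A(y_+-y_-)|-|f(y_+)-f(y_-)|&\ge s_2(A)\big(1-2\tau-\kappa(1+2\tau)\big)r\\
&\ge6\tau s_2(A)r.
\end{align*}
Since $f'$ is bounded, Morrey's inequality with exponent $2n$ and \eqref{v} bound the oscillation of $f-A$ in $B(x,3r/4)$ by $CrW(x,r)^{1/(2n)}$. Hence $W(x,r)\ge c\ge cV(x,r)$.
\end{proof}

\begin{lemma}\label{blow}
There are $\lambda\in(0,1/2)$ and $\e\in(0,1)$ such that $V(z)<\e$ implies
\begin{equation}\label{contr}
C_1\lambda^{n-1}\#Y(z)\le\frac12,\qquad C_1\lambda^{n-1}\sum_{z'}V(z')\le\frac12V(z).
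\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $n$ and $\kappa$. Fix $\lambda$, and let $z_k=(x_k,r_k)$ be any sequence with $V_k=V(z_k)\to0$ and $Y(z_k)\ne\emptyset$. We show that along a subsequence
\begin{equation}\label{seq}
\#Y(z_k)\le C\lambda^{2-n},\qquad\sum_{z_k'}V(z_k')\le C\lambda^{2-n}\log(1/\lambda)\,V_k.
\end{equation}
For a sufficiently small $\lambda$ these bounds imply \eqref{contr}, and the existence of $\e$ then follows by contradiction.

Put
$$f_k(x)=\frac{f(x_k+r_kx)-f(x_k)}{r_k},\quad v_k(x)=v(x_k+r_kx),\quad E_k=\frac{E-x_k}{r_k},$$
and $Y_k=(Y(z_k)-x_k)/r_k$. After passing to a subsequence, $f_k\to f_\infty$ and $\dist(\cdot,E_k)\to\dist(\cdot,F)$ locally uniformly, where $F$ is closed and $f_\infty$ is $L$-Lipschitz on $F$. We may also assume that $V_k=v_k(y_0)$ for a fixed $y_0\in\{\pm e/2\}$ with $\dist(y_0,E_k)\ge\tau$.

Let $\Omega$ be the component of $\Rn\setminus F$ containing $y_0$. By Harnack's principle we may assume that $v_k/V_k\to u$ locally uniformly in $\Omega$, where $u$ is positive and harmonic and $u(y_0)=1$. By \eqref{v}, $f_k'\to A$ in $\Omega$. So $f_\infty-A$ is constant on $\ol\Omega$, and therefore
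\begin{equation}\label{cone}
|\pi_A(a-b)|\le\kappa|a-b|\qquad\text{for }a,b\in\partial\Omega.
\end{equation}
Thus $\partial\Omega$ is a Lipschitz graph over a subset of the $(n-2)$-dimensional space $\ker\pi_A$. It has locally finite $(n-2)$-dimensional measure, so it is polar and its complement is connected. It follows that $\Omega=\Rn\setminus\partial\Omega$, that $F=\partial\Omega$, and that $u$ extends to a positive superharmonic function in $\Rn$; see \cite[Chapter 5]{AG}.

Let $T=\{x\in B(2):\dist(x,F)<\lambda\}$. By \eqref{cone}, each section of $T$ parallel to the range of $\pi_A$ has diameter at most $C\lambda$. So the volume of $T\cap B(\xi,s)$ is at most $C\min\{s^n,\lambda^2s^{n-2}\}$. We claim that
\begin{equation}\label{tube}
\int_Tu\le C\lambda^2\log(1/\lambda).
\end{equation}
For $n=2$ this is clear, since $u\equiv1$. For $n\ge3$ the Riesz decomposition gives $u(x)=u_0+\int|x-\xi|^{2-n}d\mu(\xi)$, with a constant $u_0\ge0$ and a positive measure $\mu$. Moreover,
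$$\int_T|x-\xi|^{2-n}dx\le C\lambda^2\log(1/\lambda)\,|y_0-\xi|^{2-n}.$$
For $|\xi|\le3$ this follows by summing over dyadic rings about $\xi$, and for $|\xi|>3$ the two kernels are comparable. Integration against $\mu$ gives \eqref{tube}, because $u(y_0)=1$.

For $y\in Y_k$, one of the points $y^*=y\pm\lambda e/2$ satisfies $\dist(y^*,F)\ge2\tau\lambda$. Indeed, otherwise \eqref{cone} would give $1-4\tau\le\kappa(1+4\tau)$, contrary to the choice of $\tau$. For large $k$ and all $y\in Y_k$ we then have
$$\dist(y,F)<\lambda/8,\qquad\dist(y^*,E_k)\ge\tau\lambda,\qquad v_k(y^*)\le2V_ku(y^*).$$
So the value of $V$ at the corresponding child is at most $2V_ku(y^*)$. The balls $B(y^*,\tau\lambda)$ lie in $T\setminus F$, and no point belongs to more than two of them. By the mean value property,
$$\#Y_k\le C\lambda^{-n}\int_T1,\qquad\sum_{y\in Y_k}u(y^*)\le C\lambda^{-n}\int_Tu.$$
This proves \eqref{seq}.
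\end{proof}

\subsec{Proof of Theorem \ref{C}.}
Fix $\lambda$ and $\e$ as in Lemma \ref{blow}, and put $b=m_0/\e$. We first show that $m\le bV$ everywhere. Let $\nu=\sup(m-bV)^+<\infty$. Where $V\ge\e$ we have $m\le bV$. Elsewhere, \eqref{child} and \eqref{contr} give
$$m(z)\le C_1\lambda^{n-1}\sum_{z'}\big(bV(z')+\nu\big)\le\tfrac12bV(z)+\tfrac12\nu.$$
Hence $\nu\le\nu/2$, that is, $\nu=0$.

Let $S=\{z:V(z)\ge\e\}$. This set is nonempty, since $V(x,r)=1$ when $B(x,r)\subset E$. By \eqref{child}, \eqref{contr} and induction on $k$, we have $m(z)\le2^{-k}bV(z)$ whenever $\rho(z,S)>k\ell$. Together with \eqref{vert} and Lemma \ref{VW} this gives
\begin{equation}\label{logW}
|r\,\partial_r\log W(z)|\le Ce^{-c\rho(z,S)},\qquad z=(x,r),
\end{equation}
with positive constants independent of $z$. Furthermore, if $|x-y|\le R$, then
\begin{equation}\label{hor}
W(y,R)\le CW(x,4R)\le C'W(x,R).
\end{equation}
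The first inequality holds because $v\ge0$, and the second follows from \eqref{logW}.

Now join a point $w\in S$ to an arbitrary point $z$ by the path of Lemma \ref{path}. By \eqref{logW}, the total change of $\log W$ along the vertical sides is bounded independently of $z$. On the horizontal side we use \eqref{hor}. Hence $W(z)\ge cW(w)\ge c'\e$ for all $z$. But $W(x,r)=v(x)$ when $r<d(x)$, and $\inf_Dv=0$. This contradiction proves the inequality. Its sharpness is shown by the next example. \hfill$\square$

\begin{example}
Let $D=B(1)$, $0<\beta<1$ and $k>0$. For $x\in\ol D$ write $\zeta_x=x_1+ix_2$, and put
$$f(x)=\big(H\operatorname{Re}F(\zeta_x),\ \operatorname{Im}F(\zeta_x)\big),\qquad F'(\zeta)=(1+k(1-\zeta))^{-\beta}.$$
Then $f$ is $H$-elliptic, and for $n=2$ it is $H$-quasiconformal. Since $F'(1)=1$, we have $\Lip(f,\ol D)\ge H$.

Let $x,y\in S^{n-1}$, and let $a$ be the mean value of $F'$ on $[\zeta_x,\zeta_y]$. Then $|a|\le1$ and $|\operatorname{Im}a|\le2\beta$, so
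$$|f(x)-f(y)|\le(1+2H\beta)|x-y|+H|a||x_1-y_1|.$$
On the sphere, $x_1=1-|x-e_1|^2/2$. If both points are within $\beta$ of $e_1$, this gives $|x_1-y_1|\le\beta|x-y|$. Otherwise
$$|a|\le\int_0^1(1+kt\beta^2/2)^{-\beta}dt\le\beta$$
for large $k$. Thus $\Lip(f,\partial D)\le1+3H\beta$, which tends to $1$ as $\beta\to0$.
\end{example}

\begin{example}
In the ring $D=\{1<|x|<3\}$ the mapping $f(x)=x/|x|^n$ is the gradient of a harmonic function, with $\Lip(f,\partial D)=1$ and $\|f'(x)\|=(n-1)|x|^{-n}$. So equality holds in Corollary \ref{cor}(2). After a reflection, $f$ is quasiconformal with $K_O=(n-1)^{n-1}$, and it gives equality in Corollary \ref{cor}(1) as well.
\end{example}

\begin{problem}
The best constant in Theorem \ref{B} lies between $H$ and $(CH)^{4H^2}$. What is its true growth in $H$? Can it be bounded independently of $n$?
\end{problem}

\end{document}
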